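\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist{noitemsep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Cubic expansions and snarks with prescribed circular flow number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukot'ka and \v Skoviera proved that every rational number in $(4,5]$ is the circular flow number of a cyclically $4$-edge-connected snark. We obtain whole intervals of values under stronger requirements on the snark. Every rational number in $(4,4+\frac12]$ is attained by a cyclically $5$-edge-connected snark, every rational number in $(4,4+\frac1{20}]$ by a cyclically $6$-edge-connected snark, and every rational number in $(4,4+\frac1{26}]$ by cyclically $5$-edge-connected snarks of arbitrarily large girth.
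The main tool is a cubic graph with pendant edges that behaves exactly like a single vertex, for all circular $r$-flows with $4\le r\le 6$ at once. It turns every bridgeless graph with circular flow number at least $4$ into a single cubic graph of linear size with the same circular flow number. This solves a problem of Goedgebeur, Mattiolo and Mazzuoccolo.
Finally, we show that if Tutte's $5$-flow Conjecture fails, then the circular flow numbers of its counterexamples include all rational numbers in an interval.
\end{abstract}

\section{Introduction}\label{intro}

Let $r\ge2$ be a real number. An orientation of a graph, together with edge values in $[1,r-1]$, is a circular nowhere-zero $r$-flow if inflow and outflow agree at each vertex. The smallest $r$ for which a bridgeless graph $G$ has such a flow is its circular flow number $\Phi_c(G)$, which is always rational~\cite{GTZ}. Seymour~\cite{Sey} proved that $\Phi_c(G)\le 6$, and Jafari~\cite{Jaf} recently showed that the inequality is strict. Tutte's $5$-flow Conjecture~\cite{Tutte} predicts that $\Phi_c(G)\le5$. A $3$-edge-colorable cubic graph has circular flow number $3$ or $4$~\cite{Steffen}, and all other bridgeless cubic graphs have a larger one. Attention is therefore focused on snarks: cyclically $4$-edge-connected cubic graphs of girth at least $5$ with no $3$-edge-coloring.

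Pan and Zhu~\cite{PZ} realized every rational number in $[2,5]$ as the circular flow number of a graph, and Lukot'ka and \v Skoviera~\cite{LS11} realized every rational number in $(4,5]$ by a snark. However, the snarks that matter most for Tutte's conjecture are those without small cycles and small cyclic cuts, and much less is known about them. Exact values are available for all snarks with at most $36$ vertices~\cite{GMM19} and for particular families, such as the Flower snarks~\cite{LS08} and the Goldberg snarks~\cite{Luk}. In these two families the values have the form $4+\frac1k$. Kochol~\cite{Kochol} constructed cyclically $5$-edge-connected snarks of arbitrarily large girth, and no snark of cyclic connectivity above $6$ is known~\cite{JS}. To our knowledge, no interval of circular flow numbers has been realized by snarks of cyclic connectivity $5$ or $6$, or by snarks of large girth.

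Our first aim is to remove a basic obstacle to such constructions. Graphs with a prescribed circular flow number are most easily built with vertices of large degree. Expanding these vertices into cubic subgraphs never decreases the circular flow number, but it may increase it. Goedgebeur, Mattiolo and Mazzuoccolo~\cite[Section~5]{GMM19} associated with each bridgeless graph $G$ a finite family $\mathcal H$ of cubic expansions such that $\Phi_c(G)\ge5$ exactly when $\Phi_c(H)\ge5$ for all $H\in\mathcal H$. They asked for a version of this result in which $|\mathcal H|$ is restricted. We show that one graph is enough, and that it can preserve the exact value of $\Phi_c(G)$ whenever this value is at least $4$. The expansion of a vertex depends only on its degree, has linear size, and introduces neither short cycles nor small cyclic cuts.

Our second aim is to use this expansion to realize the intervals listed in Table~\ref{table:ranges}. Note that the last interval does not depend on the girth. This contrasts with the circular chromatic index of bridgeless cubic graphs, which tends to $3$ as the girth grows~\cite{KKS}.

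\begin{table}[htb]
\centering
\begin{tabular}{ccll}
\toprule
Cyclic connectivity & Girth & All rational values in & Source\\
\midrule
$\ge4$ & $\ge5$ & $(4,5]$ & \cite{LS11}\\
$\ge5$ & $\ge5$ & $(4,4+1/2]$ & Theorem~\ref{thm:main}\\
$\ge6$ & $\ge6$ & $(4,4+1/20]$ & Theorem~\ref{thm:main}\\
$\ge5$ & arbitrarily large & $(4,4+1/26]$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Circular flow numbers attained by snarks.}\label{table:ranges}
\end{table}

Several ingredients come from earlier work. The description of flows in Section~\ref{sec:properties} is a form of Jaeger's balanced valuations~\cite{Jaeger}. The calculus of series and parallel joins, and the idea of steering it by an arithmetic recursion, go back to Pan and Zhu~\cite{PZ}; see also~\cite{EMT}. Replacing edges by pieces of snarks is Kochol's superposition, and the network that we use for large girth is modelled on his~\cite{Kochol}. We do not settle Tutte's conjecture, the conjecture of~\cite{GMM19} on snarks of order at most $8k+8$, or the question whether the Petersen graph is the only cyclically $5$-edge-connected snark with circular flow number $5$~\cite{EMT,GMM18}.

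Section~\ref{sec:properties} collects the facts on flows and cuts that we need. The expansion is constructed in Section~\ref{sec:expansion}. Section~\ref{sec:values} contains the results of Table~\ref{table:ranges}, followed by the result on values above $5$. Section~\ref{sec:open} discusses the limits of the method and some open problems.

\section{Useful Properties of Flows and Cuts}\label{sec:properties}

Graphs are finite, connected and loopless, and may have parallel edges. For $X\subseteq V(G)$, the cut $\partial(X)$ is the set of edges with exactly one end in $X$, and $X$ and $\bar X=V(G)-X$ are its \textbf{shores}. A cut is a \textbf{bond} if both shores are nonempty and induce connected subgraphs. A bond has at most $|E(G)|-|V(G)|+2$ edges. A vertex of degree $3$ is called \textbf{cubic}.

Each edge gives two opposite arcs. An \textbf{arc function} $h$ takes opposite values on opposite arcs, and $h^+(X)$ denotes its sum over the arcs leaving $X$. For $x\in\R/r\Z$, let $|x|$ be the distance from $x$ to $0$. A \textbf{modular $r$-flow} is an arc function $f$ with values in $\R/r\Z$ such that $|f|\ge1$ on all arcs and $f^+(v)=0$ at all vertices. A graph has a modular $r$-flow if and only if $\Phi_c(G)\le r$; see for instance~\cite{EMT}. Moreover, $\Phi_c(G)\le4$ if and only if $G$ has a nowhere-zero $\Z_2^2$-flow. For a nonzero $x\in\R/r\Z$ we write $\hat x$ for its representative in $(0,r)$.

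\begin{lemma}\label{lem:centered}
A graph has a modular $r$-flow if and only if it has a real arc function $h$ with $|h|\le 6-\frac{12}{r}$ and $h^+(v)\equiv 6\deg(v)\pmod{12}$ for every vertex $v$.
\end{lemma}

\begin{proof}
The substitution $h=6-12\hat f/r$ turns each set of conditions into the other.
\end{proof}

At a cubic vertex we have $h^+(v)=6$ or $h^+(v)=-6$, and we call $v$ \textbf{black} or \textbf{white} accordingly. In a cubic graph this is the bisection associated with the flow. Two adjacent vertices of the same color have to exchange a total of $12$ with the rest of the graph through at most four edges. Hence a cubic graph with $\Phi_c<4$ is bipartite.

We use the following standard form of the max-flow min-cut theorem.

\begin{lemma}[Gale~\cite{Gale}]\label{lem:gale}
Let $c\ge0$ and let $b\colon V(G)\to\R$ have sum zero. There is an arc function $h$ with $|h|\le c$ and $h^+(v)=b(v)$ for all $v$ if and only if $\sum_{v\in X}b(v)\le c\,|\partial(X)|$ for all $X\subseteq V(G)$.
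\end{lemma}

\begin{lemma}\label{lem:bond}
Let $f$ be an arc function on $G$ with nonzero values in $\R/r\Z$ and with $f^+(v)=0$ for all $v$. Then there are a bond $\partial(X)$ and an integer $j\ge1$ such that the values $\hat f$ on the arcs leaving $X$ sum to $jr$, and $|\partial(X)|\ge j\,\Phi_c(G)$.
\end{lemma}

\begin{proof}
For each shore $X$ of a bond, the values $\hat f$ on the arcs leaving $X$ sum to $j(X)r$ for some positive integer $j(X)$. Let $r'$ be the maximum of $|\partial(X)|/j(X)$ over these shores. Since $j(X)+j(\bar X)=|\partial(X)|$, we have $r'\ge2$. The arc function $h=6-12\hat f/r$ satisfies
\[ h^+(X)=6|\partial(X)|-12j(X)\le\Big(6-\frac{12}{r'}\Big)|\partial(X)| \]
for shores of bonds. The arcs leaving an arbitrary set can be partitioned into the sets of arcs leaving certain shores of bonds. So the bound on $h^+(X)$ holds for all $X$. By Lemma~\ref{lem:gale}, some arc function with the same vertex sums as $h$ is bounded by $6-12/r'$. Lemma~\ref{lem:centered} gives $\Phi_c(G)\le r'$.
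\end{proof}

\begin{remark}\label{rem:petersen}
The Petersen graph $P$ has $\Phi_c(P)=5$, and its bonds have at most $7$ edges. So for $G=P$, Lemma~\ref{lem:bond} gives a bond with at least five edges whose values sum to exactly $r$.
\end{remark}

\section{A Cubic Expansion that Preserves the Circular Flow Number}\label{sec:expansion}

Fix an integer $g\ge100$ throughout this section. The expansion of a vertex has two parts. The first is a bipartite graph, in which all edges can stay away from their bounds even when $r=4$. The second is a collection of odd cycles, whose colorings adapt to the values on the incident edges.

\subsection{The construction}

\begin{lemma}\label{lem:reservoir}
For every $m\ge1$ there is a bipartite graph $R$ with $O_g(m)$ vertices and with color classes of equal size, called black and white, that has the following properties.
\begin{enumerate}[label=(\alph*)]
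\item Exactly $m$ black and $m$ white vertices, the \textbf{pins}, have degree $2$. All other vertices are cubic.
\item The girth of $R$ is at least $g$, and distinct pins are at distance at least $g$.
\item If $|Y|\le|V(R)|/2$ and $Y$ contains $t$ pins, then $|\partial(Y)|\ge2t$ and $|\partial(Y)|+t\ge|Y|/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Morgenstern~\cite{Mor} constructed explicit non-bipartite cubic graphs whose nontrivial eigenvalues have absolute value at most $2\sqrt2$, whose girth tends to infinity, and whose orders increase by bounded factors. Let $B$ be the bipartite double cover of one of them. Its second eigenvalue is at most $2\sqrt2$. Hence every set $Y$ with at most half of the vertices has at least $(3-2\sqrt2)|Y|/2\ge|Y|/12$ edges leaving it. We can take $B$ of order $O_g(m)$, with girth larger than $g$, and large enough to choose greedily $m$ edges at pairwise distance at least $g$. Delete these edges to obtain $R$. Then (a), (b) and the second inequality of (c) hold.

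For the first inequality we may assume that $R[Y]$ is connected, since both sides are additive over components. We may also assume that $|Y|\ge2$. The balls of radius $8$ around the pins are pairwise disjoint binary trees. Let $v\in Y$ be a pin and let $w\in Y$ be a neighbor of $v$. The edges of the ball other than $vw$ form three branches: one is attached at $v$, and two are attached at $w$. Either each branch contains an edge of $\partial(Y)$, or some branch lies entirely in $Y$. In the latter case $Y$ contains at least $2^7-1=127$ vertices of the ball.

Let $t_1$ pins of $Y$ be of the first kind, and put $t_2=t-t_1$. Then
\[ |\partial(Y)|\ge3t_1\qquad\text{and}\qquad |\partial(Y)|\ge\tfrac{127}{12}t_2-t\ge 9t_2-t_1. \]
Adding three times the first inequality to the second gives $4|\partial(Y)|\ge8t$.
\end{proof}

\begin{definition}
Let $d\ge2$, let $\ell$ be the least odd integer with $\ell\ge g$, and take $R$ from Lemma~\ref{lem:reservoir} with $m=d(\ell-1)/2$. The \textbf{hub} $U_d$ consists of $R$ and $d$ disjoint cycles $z_0z_1\dots z_{\ell-1}$, called \textbf{rings}. In each ring, $z_1,\dots,z_{(\ell-1)/2}$ are joined to black pins and $z_{(\ell+1)/2},\dots,z_{\ell-1}$ are joined to white pins. Each pin is used once, and the joining edges are called \textbf{spokes}. The $d$ vertices $z_0$ are the \textbf{ports} of $U_d$.
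\end{definition}

The ports have degree $2$, and all other vertices of $U_d$ are cubic. Every cycle of $U_d$ is a ring, lies in $R$, or contains a path in $R$ between two pins. So $U_d$ has girth at least $g$. For the same reason, distinct ports are at distance at least $g$.

\begin{lemma}\label{lem:extension}
Attach a pendant edge to each port of $U_d$. Let $3\le c\le4$, and let $y_1,\dots,y_d\in[-c,c]$ satisfy $\sum_i y_i\equiv6d\pmod{12}$. Then there is an arc function $h$ with $|h|\le c$ that sends $y_i$ out of the $i$-th port along its pendant edge, and has $h^+(v)=\pm6$ at every vertex of $U_d$.
\end{lemma}

\begin{proof}
Since $|\sum_i y_i|\le6d$, we can choose signs $\tau_i\in\{1,-1\}$ with $6\sum_i\tau_i=\sum_i y_i$.

Color the $i$-th ring black and white so that exactly one of its edges is monochromatic. If $\tau_i=-1$, this edge is white and is $z_2z_3$ or $z_3z_4$. If $\tau_i=1$, it is black and is $z_{\ell-2}z_{\ell-3}$ or $z_{\ell-3}z_{\ell-4}$. In either case, the two choices give different colors to $z_0$. We take the one in which $z_0$ is black if $y_i\ge0$, and white if $y_i<0$. Note that both ends of the monochromatic edge are joined to pins of the opposite color.

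Send $3$ from black to white along every bichromatic edge of the ring and along the two spokes at the monochromatic edge. Send $0$ along the monochromatic edge and along all other spokes. Every vertex of the ring now has outflow $6$ if it is black and $-6$ if it is white. It remains to make room for $y_i$.
\begin{itemize}
\item If $y_i\ge0$, then $z_1$ is white and its pin is black. Lower the value from $z_0$ to $z_1$ to $3-y_i$, and send $y_i$ from this pin to $z_1$.
\item If $y_i<0$, then $z_{\ell-1}$ is black and its pin is white. Lower the value from $z_{\ell-1}$ to $z_0$ to $3-|y_i|$, and send $|y_i|$ from $z_{\ell-1}$ to this pin.
\end{itemize}
With $y_i$ on the pendant edge, all outflows in the ring are again $\pm6$, and they sum to $6\tau_i$. Hence the ring sends a net amount of $6\tau_i-y_i$ into $R$. The sum of these amounts over all rings is zero.

The spoke at a pin $v$ carries some value $a_v\in[0,c]$, directed away from $v$ if $v$ is black and towards $v$ if $v$ is white. Send $2$ from black to white along every edge of $R$. The cubic vertices of $R$ now have the required outflow. A black pin needs the additional outflow $b(v)=2-a_v$, and a white pin needs $b(v)=a_v-2$. Put $b=0$ at the other vertices of $R$.

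We have $|b|\le2$. Moreover $b$ has sum zero, because there are equally many black and white pins and the net flow into $R$ is zero. Applying Lemma~\ref{lem:reservoir}(c) to the smaller shore of a cut of $R$, we get $|\sum_{v\in Y}b(v)|\le|\partial_R(Y)|$ for all $Y\subseteq V(R)$. By Lemma~\ref{lem:gale}, $b$ is realized by a correction of absolute value at most $1$ on each edge of $R$. The corrected values lie in $[1,3]$.
\end{proof}

\begin{lemma}\label{lem:smallcut}
Let $Y\subseteq V(U_d)$ contain at most half of the vertices of $R$, and suppose that $|\partial_{U_d}(Y)|\le5$. Then $Y$ contains at most $|\partial_{U_d}(Y)|/2$ ports, and $U_d[Y]$ contains neither a cycle nor a path between two ports.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reservoir}(c), $Y$ contains at most two pins and at most $12\cdot7=84$ vertices of $R$. A spoke whose end on a ring lies in $Y$ either belongs to the cut or ends at one of these pins. So $Y$ contains at most $7$ ring vertices other than ports, and in particular it contains no whole ring. Every ring that meets $Y$ therefore contributes at least two edges to the cut, which gives the bound on the ports. Finally, $|Y|\le84+7+2<g$, which gives the last assertion.
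\end{proof}

\subsection{The expanded graph}

For a bridgeless graph $G$, let $G^*$ be obtained by replacing every vertex of degree $d\ne3$ by a copy of $U_d$, with one incident edge attached to each port. Then $G^*$ is cubic and has $O_g(|E(G)|)$ vertices.

\begin{definition}
A set of vertices is \textbf{trivial} if it consists of cubic vertices and induces a forest; the empty set is trivial. A graph is \textbf{$k$-firm} if every cut with fewer than $k$ edges has a trivial shore.
\end{definition}

For cubic graphs, being $k$-firm is the same as being cyclically $k$-edge-connected.

\begin{theorem}\label{thm:expansion}
Let $G$ be a bridgeless graph that is not cubic.
\begin{enumerate}[label=(\roman*)]
\item $\Phi_c(G^*)=\max\{4,\Phi_c(G)\}$.
\item Every cycle of $G^*$ of length less than $g$ is a cycle of $G$ that uses only cubic vertices.
\item If $k\le6$ and $G$ is $k$-firm, then $G^*$ is cyclically $k$-edge-connected.
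\end{enumerate}
\end{theorem}

\begin{proof}
(i) A flow on $G^*$ restricts to a flow on $G$, and $G^*$ is not bipartite. So $\Phi_c(G^*)\ge r:=\max\{4,\Phi_c(G)\}$. By Seymour's theorem $r\le6$, and hence $c=6-12/r$ lies in $[3,4]$. Take an arc function on $G$ as in Lemma~\ref{lem:centered}, and extend it to each hub by Lemma~\ref{lem:extension}. Lemma~\ref{lem:centered} now gives $\Phi_c(G^*)\le r$.

(ii) A cycle that meets a hub either lies in it or contains a path between two of its ports.

(iii) Let $(A,\bar A)$ be a cut of $G^*$ with fewer than $k$ edges. In each hub choose one of its two parts, lying in $A$ or in $\bar A$, that contains at most half of the vertices of $R$. Call it the minor part. Move all minor parts to the opposite shore. By the bound on the ports in Lemma~\ref{lem:smallcut}, this does not enlarge the cut. We obtain a cut of $G$ with fewer than $k$ edges, so one of its shores is a trivial set $A'$.

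Say that $A'$ comes from $A$. Then $A$ is the union of $A'$ and all the minor parts. A cycle in $G^*[A]$ cannot lie in $A'$. So it lies in a minor part, or it contains a path between two ports inside a minor part. Both possibilities are excluded by Lemma~\ref{lem:smallcut}.
\end{proof}

The graph $G^*$ is constructed in polynomial time, without any knowledge of the flows of $G$. Taking $g=100$ we obtain the answer to the problem of~\cite{GMM19}.

\begin{corollary}\label{cor:certificate}
From a bridgeless graph $G$ one can construct in polynomial time a single bridgeless cubic graph $H$ of order $O(|E(G)|)$ such that, for every $r>4$,
\[ \Phi_c(G)\ge r\iff\Phi_c(H)\ge r. \]
\end{corollary}

The restriction to values of at least $4$ is necessary for exact preservation, since the only smaller value attained by a cubic graph is $3$.

\section{Snarks with Prescribed Circular Flow Number}\label{sec:values}

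By Theorem~\ref{thm:expansion}, it is enough to construct $k$-firm graphs, of arbitrary degrees, with a given circular flow number. Throughout this section $r=4+\eps$ is rational and $\eps>0$.

\subsection{Shrinking the capacity of a network}

A \textbf{network} $N$ is a graph with two distinct vertices designated as \textbf{terminals}. Consider the arc functions $f$ with values in $\R/r\Z$ such that $|f|\ge1$ on all arcs and $f^+(v)=0$ at all non-terminal vertices. The \textbf{capacity} $C_r(N)$, or simply $C(N)$, is the set of their outflows at the first terminal. It is symmetric about $0$, and it contains $0$ exactly when the underlying graph has a modular $r$-flow. If $C(N)\ne\emptyset$, the \textbf{radius} of $N$ is $\rho(N)=\max\{|x|\colon x\in C(N)\}$.

We write $N_1\parallel N_2$ and $N_1\circ N_2$ for the parallel and the series join, $mN$ for the parallel join of $m$ copies of $N$, and $I$ for a single edge. Then
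\[ C(N_1\parallel N_2)=C(N_1)+C(N_2),\quad C(N_1\circ N_2)=C(N_1)\cap C(N_2),\quad C(I)=[1,r-1]. \]

\begin{lemma}\label{lem:capacity}
Let $r=p/q$ with integers $p,q$, and let $C_r(N)\neq\emptyset$.
\begin{enumerate}[label=(\alph*)]
\item The radius $\rho(N)$ is attained and is a multiple of $\frac1{2q}$.
\item If $C_r(N)=\{0\}$, then $C_{r'}(N)=\emptyset$ for all $r'<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Orient $N$ and represent the values in $[1,r-1]$. There are finitely many possibilities for the real outflows at the non-terminal vertices, all of which are multiples of $r$. Each possibility defines a polytope by a totally unimodular system with right-hand sides in $\frac1q\Z$. So $C(N)$ is a finite union of closed intervals with ends in $\frac1q\Z$. The radius is attained at such an end or at $r/2$.

(b) Multiply an admissible function for $r'$ by $r/r'$. We get an admissible function for $r$ with $|f|>1$ on all arcs. We can add any sufficiently small amount along a path between the terminals, so $C_r(N)$ is infinite.
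\end{proof}

\begin{lemma}\label{lem:shrink}
Suppose that $0\in C(N)$ and $\rho(N)\le s$. Let $E$ be a network with $C(E)\ne\emptyset$ and $\alpha\le|x|\le\beta$ for all $x\in C(E)$. If $s<2\alpha$ and $2\beta+s<r$, then $N'=(2E)\circ N$ satisfies $0\in C(N')$ and $\rho(N')\le\beta-\alpha$.
\end{lemma}

\begin{proof}
By symmetry, $0\in C(2E)$. Every element $x$ of $C(2E)$ either has $|x|\le\beta-\alpha$ or lies, up to sign, in $[2\alpha,2\beta]\subseteq(s,r-s)$. In the second case $x\notin C(N)$.
\end{proof}

We also have to control cuts and cycles. Let $\kappa(N)$ be the least size of a cut that separates the terminals. Call $N$ \textbf{$k$-solid} if every set $X$ of non-terminal vertices with $|\partial(X)|<k$ is trivial. The \textbf{core} of $N$ is the subgraph induced by its non-terminal cubic vertices.

\begin{remark}\label{rem:joins}
Let $k\ge5$ and let $N_1,N_2$ be $k$-solid. Then $N_1\parallel N_2$ is $k$-solid, and its value of $\kappa$ is $\kappa(N_1)+\kappa(N_2)$. If $\kappa(N_1)+\kappa(N_2)\ge k$, then $N_1\circ N_2$ is also $k$-solid, and its value of $\kappa$ is $\min\{\kappa(N_1),\kappa(N_2)\}$. Indeed, a set of non-terminal vertices that contains the junction vertex has at least $\kappa(N_1)+\kappa(N_2)$ edges leaving it, and any other set can be examined in $N_1$ and $N_2$ separately. For both joins, the core is the disjoint union of the two cores.
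\end{remark}

\begin{proposition}\label{prop:descent}
Let $k\in\{5,6\}$. Suppose that there is a $k$-solid network $N_0$ with $\kappa(N_0)\ge k-3$, $0\in C(N_0)$ and $\rho(N_0)<\frac23$. If the core of $N_0$ has no cycle of length less than $g_0$, then there is a cyclically $k$-edge-connected cubic graph of girth at least $g_0$ with circular flow number $r$.
\end{proposition}

\begin{proof}
Among all networks that satisfy the hypotheses on $N_0$, including the one on the core, choose $N$ with the least radius $s$. This is possible by Lemma~\ref{lem:capacity}(a).

Suppose that $s>0$. Put $m=\lceil1/s\rceil\ge2$ and
\[ E=(I\parallel N)\circ\big((m-1)N\big). \]
Every $x\in C(E)$ satisfies $1-s\le|x|\le(m-1)s<1$. Moreover $(m-1)s\in C(E)$, because $\pm s\in C(N)$ and $ms\in[1,2)\subseteq C(I)$. Since $s<\frac23$, Lemma~\ref{lem:shrink} applies with $\alpha=1-s$ and $\beta=(m-1)s$. It shows that $N'=(2E)\circ N$ has $0\in C(N')$ and $\rho(N')\le ms-1<s$.

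At the series join in $E$, the two values of $\kappa$ sum to at least $(k-2)+(k-3)\ge k$. At the outer series join in $N'$, they sum to at least $3(k-3)\ge k$. By Remark~\ref{rem:joins}, $N'$ is $k$-solid, $\kappa(N')\ge k-3$, and the core of $N'$ consists of copies of the core of $N$. This contradicts the choice of $N$.

Hence $C(N)=\{0\}$. Let $G$ be the underlying graph of $3N$. It has a modular $r$-flow, and by Lemma~\ref{lem:capacity}(b) it has no modular $r'$-flow with $r'<r$. So $\Phi_c(G)=r$. Every cut that separates the terminals has at least $3(k-3)\ge k$ edges, and every other cut has a shore without terminals. Thus $G$ is $k$-firm. Its terminals are not cubic, so its cubic vertices induce three copies of the core of $N$. Now apply Theorem~\ref{thm:expansion} with $g=\max\{100,g_0\}$.
\end{proof}

\subsection{Three networks that cannot carry small values}

We use the following known facts. The Petersen graph $P$ is cyclically $5$-edge-connected and is the smallest bridgeless cubic graph without a $3$-edge-coloring. The Flower snark $J_7$ has $28$ vertices and girth $6$, and is cyclically $6$-edge-connected~\cite{Isaacs}. Both graphs are hypohamiltonian~\cite{Fio}. We label the vertices of $P$ by the $2$-subsets of $\{1,\dots,5\}$, so that disjoint subsets are adjacent.

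\begin{itemize}
\item $W_1$ is $P$ with two non-adjacent terminals.
\item $W_3$ is $J_7$ with two terminals at distance at least $3$.
\item $W_4$ is obtained from $P$ as follows. Let $x_1=12$, $y_1=34$, $x_2=13$ and $y_2=24$. For $i=1,2$, delete the edge $x_iy_i$, take a new copy $P_i$ of the Petersen graph, and identify its vertices $12$ and $13$ with $x_i$ and $y_i$. The terminals are $p_1$ and $p_2$, where $p_i$ is the vertex $14$ of $P_i$.
\end{itemize}

The indices are explained by part (c) of the next lemma.

\begin{lemma}\label{lem:W}
Let $a\in\{1,3,4\}$ and $0<\eps\le1$.
\begin{enumerate}[label=(\alph*)]
\item We have $\kappa(W_a)\ge3$. The networks $W_1$ and $W_4$ are $5$-solid, $W_3$ is $6$-solid, and the core of $W_4$ is a forest.
\item For every nonzero $\gamma\in\Z_2^2$, the edges of $W_a$ can be given nonzero values in $\Z_2^2$ whose sum is $\gamma$ at both terminals and $0$ at all other vertices.
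\item Every $x\in C(W_a)$ satisfies $|x|\ge1-a\eps$.
\item $[1-\eps,1]\subseteq C(W_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graphs $P$ and $J_7$ are $3$-edge-connected. A cut of $W_4$ either splits some $P_i$ or is a cut of $P$, so $W_4$ is $3$-edge-connected as well.

A nonempty trivial set with fewer than $5$ edges leaving it is a vertex or an edge. One with fewer than $6$ edges leaving it is a path on at most three vertices. So a trivial shore of a cut of size less than $5$ in $W_1$, or less than $6$ in $W_3$, does not contain both terminals. This proves that $W_1$ is $5$-solid and $W_3$ is $6$-solid.

The graphs $P-\{12,34,13,24\}$ and $P-\{12,13,14\}$ are trees. The core of $W_4$ is the disjoint union of one copy of the first and two copies of the second. Let $X$ be a set of non-terminal vertices of $W_4$ that is not contained in the core. By symmetry, we may assume that it contains $x_1$ or $y_1$. Since $p_1\notin X$, at least three edges of $P_1$ lie in $\partial(X)$. If $X$ contains $x_2$ or $y_2$, then so do three edges of $P_2$. Otherwise, $X\cap V(P)$ determines a cut of $P$ with at least three edges that avoids $x_2y_2$. This cut contributes at least two further edges. In both cases $|\partial(X)|\ge5$.

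(b) Let $K$ be $P$ or $J_7$, let $u,v$ be distinct vertices of $K$, and write $\Z_2^2=\{0,\gamma,\gamma',\gamma''\}$. Take a Hamiltonian cycle of $K-u$, which has odd length. Give its edges the values $\gamma'$ and $\gamma''$ alternately, so that only the two edges at $v$ are consecutive and equal. Give all other edges the value $\gamma$. The sum is $\gamma$ at $u$ and at $v$, and $0$ elsewhere. This settles $W_1$ and $W_3$.

For $W_4$, use this assignment in each $P_i$ with $\{u,v\}=\{p_i,x_i\}$. The graph $P-x_1y_1-x_2y_2+x_1x_2$ is bridgeless, because the two deleted edges lie in no common $3$-edge-cut. It is a subdivision of a cubic graph on $8$ vertices. So it has a nowhere-zero $\Z_2^2$-flow, and we may assume that $x_1x_2$ has the value $\gamma$. Use this flow on the remaining edges of $W_4$.

(c) None of the three underlying graphs has a nowhere-zero $\Z_2^2$-flow. In $W_4$, such a flow would send a nonzero value through each $P_i$ from $x_i$ to $y_i$, and would thus give such a flow on $P$. So all three graphs have circular flow number larger than $4$. They have $10$, $28$ and $26$ vertices and $15$, $42$ and $43$ edges, respectively. Hence a bond of $W_a$ has at most $4a+4$ edges.

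Let $f$ be an admissible function with outflow $x$, where we may assume that $|x|<1$. Subtract $x$ along a path between the terminals. The resulting function $f'$ has outflow zero at all vertices. Each representative $\hat f\in[1,r-1]$ changes by at most $|x|$ and stays in $(0,r)$. By Lemma~\ref{lem:bond}, there is a bond with $n\ge4j+1$ edges whose values $\hat f'$ sum to $jr$. In particular, $j\le a$. The numbers of times that the path crosses this bond in the two directions differ by at most one, so $jr\ge n-|x|$. Therefore
\[ |x|\ge4j+1-j(4+\eps)\ge1-a\eps. \]

(d) Add an edge $e$ between the terminals. By (b), the resulting graph is the union of two even subgraphs, only the first of which contains $e$. Take flows $f_1,f_2$ with values $\pm1$ on these subgraphs. Then $f_1+2f_2$ is a nowhere-zero integer $4$-flow with value $\pm1$ on $e$. So $W_a$ has an orientation with values in $\{1,2,3\}$ that sends $1$ from one terminal $u$ to the other terminal $v$.

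There is a directed path from $v$ to $u$. Otherwise, the set of vertices reachable from $v$ would have net inflow at least $\kappa(W_a)\ge3$ instead of $1$. For $x\in[1-\eps,1]$, add $1-x$ along this path. All values stay in $[1,r-1]$, and the outflow at $u$ becomes $x$.
\end{proof}

\subsection{The values attained}

\begin{theorem}\label{thm:main}
Let $r>4$ be a rational number.
\begin{enumerate}[label=(\roman*)]
\item If $r\le4+\frac12$, then there is a cyclically $5$-edge-connected snark with circular flow number $r$.
\item If $r\le4+\frac1{20}$, then there is a cyclically $6$-edge-connected snark with circular flow number $r$.
\item If $r\le4+\frac1{26}$, then there are cyclically $5$-edge-connected snarks of arbitrarily large girth with circular flow number $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
A cubic graph with circular flow number larger than $4$ has no $3$-edge-coloring. So in each case it is enough to find a network as in Proposition~\ref{prop:descent}.

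Fix an edge $uv$ of $P$, and regard $P-uv$ as a network with terminals $u$ and $v$. It has a nowhere-zero $\Z_2^2$-flow, since it is a subdivision of a bridgeless cubic graph on $8$ vertices. By Lemma~\ref{lem:W}(b), this remains true when we replace any of its edges by copies of $W_a$. So all networks obtained in this way have $0$ in their capacity. Moreover, an admissible function on such a network with outflow $x$ induces an $\R/r\Z$-valued flow on $P$. Its value on $uv$ is $\pm x$, and its value on each replaced edge lies in $C(W_a)$.

\medskip
\emph{Parts (ii) and (iii).} Put $(a,k)=(3,6)$ in part (ii) and $(a,k)=(4,5)$ in part (iii). Let $N$ be obtained from $P-uv$ by replacing all $14$ edges by copies of $W_a$. Then $\kappa(N)\ge6$. A set of non-terminal vertices that contains a vertex of $P$ separates the terminals of at least three copies of $W_a$, so at least $9$ edges leave it. Hence $N$ is $k$-solid. Its core consists of copies of the core of $W_a$. It has no cycle of length less than $6$ in part (ii), and no cycle at all in part (iii).

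Let $x\in C(N)$ be nonzero. In the induced flow on $P$, all edges other than $uv$ have absolute value at least $\delta=1-a\eps$. In both cases $\eps<\frac1{5a+1}$, that is, $5\delta>r$. So the bond given by Remark~\ref{rem:petersen} contains $uv$, and
\[ |x|\le r-4\delta=(4a+1)\eps. \]
The right-hand side is at most $\frac{13}{20}$ in part (ii) and at most $\frac{17}{26}$ in part (iii). Both numbers are less than $\frac23$, so Proposition~\ref{prop:descent} applies.

\medskip
\emph{Part (i).} The Flower snark $J_5$ is cyclically $5$-edge-connected and has circular flow number $4+\frac12$~\cite{LS08}. So assume that $\eps<\frac12$. Let $N$ be obtained from $P-uv$ by replacing a single edge $uw$ by $W_1$. Then $\kappa(N)\ge2$, and the core of $N$ has no cycle of length less than $5$.

Let $X$ be a set of non-terminal vertices with $|\partial(X)|\le4$. If $w\in X$, then $W_1$ contributes at least three edges to $\partial(X)$ and $P$ contributes at least two more, which is impossible. So $X$ is the union of a set of non-terminal vertices of $W_1$ and a subset of $V(P)-\{u,v,w\}$. The first set is trivial by Lemma~\ref{lem:W}(a). The second is trivial because every cut of $P$ with at most four edges has a shore with at most two vertices. Thus $N$ is $5$-solid.

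Let $x\in C(N)$ be nonzero. The values on five edges of $P$ other than $uv$ sum to at least $4+(1-\eps)>r$. So the bond of Remark~\ref{rem:petersen} contains $uv$, and
\[ |x|\le r-3-(1-\eps)=2\eps. \]
If $\rho(N)<\frac23$, we apply Proposition~\ref{prop:descent} to $N$.

Otherwise $\frac23\le\rho(N)\le2\eps<1$. Then $\eps\ge\frac13$, and so $\rho(N)\in[1-\eps,1]$. By Lemma~\ref{lem:W}(c) and (d), the network $E=W_1\circ N$ has nonempty capacity, and $1-\eps\le|x|\le2\eps$ for all $x\in C(E)$. Apply Lemma~\ref{lem:shrink} with $s=\beta=2\eps$ and $\alpha=1-\eps$. The network $N'=(2E)\circ N$ has $0\in C(N')$ and $\rho(N')\le3\eps-1<\frac12$. At the two new series joins, the values of $\kappa$ sum to at least $3+2$ and $4+2$. So $N'$ is $5$-solid with $\kappa(N')\ge2$, and its core has no cycle of length less than $5$. Proposition~\ref{prop:descent} applies to $N'$.
\end{proof}

When no connectivity is required, the same argument works beyond $5$. Together with~\cite{LS11}, it shows that the circular flow numbers of cubic graphs have no gaps above $4$, whether or not Tutte's conjecture is true.

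\begin{theorem}\label{thm:nogaps}
Let $r\ge5$ be rational. If some bridgeless graph has circular flow number larger than $r$, then some cubic graph has circular flow number exactly $r$.
\end{theorem}

\begin{proof}
Let $K$ be a bridgeless graph with $\Phi_c(K)>r$ and with as few edges as possible. Contracting an edge of a $2$-edge-cut does not affect the existence of a modular $r$-flow, so $K$ is $3$-edge-connected. For an edge $e$ of $K$, the graph $K-e$ is bridgeless and therefore has a modular $r$-flow. With the ends of $e$ as terminals, it is a network whose capacity contains $0$ and whose radius is less than $1$.

Among all networks with these two properties, choose $N$ with the least radius $s$. Suppose that $s>0$, and put $m=\lceil1/s\rceil$ and $E=I\circ(mN)$. Then $ms\in C(E)$, and $1\le|x|\le ms$ for all $x\in C(E)$. Since $2ms+s<2+3s<r$, Lemma~\ref{lem:shrink} gives a network with $0$ in its capacity and radius at most $ms-1<s$. This is a contradiction.

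So $C(N)=\{0\}$, and the underlying graph of $N$ has circular flow number $r$ by Lemma~\ref{lem:capacity}(b). If it is not cubic, apply Theorem~\ref{thm:expansion}.
\end{proof}

\section{Open Problems and New Conjectures}\label{sec:open}

We close with the questions that these results leave open.

\begin{itemize}
\item By Theorem~\ref{thm:expansion}, any $5$-firm graph that is not cubic yields a cyclically $5$-edge-connected cubic graph, with the same circular flow number when this is at least $4$. One may hope to reach the value $5$ in this way, and so to answer the question of~\cite{EMT,GMM18}. The following observation shows that the graphs used for large girth cannot do this.

\begin{proposition}
If $G$ is $5$-firm and its cubic vertices induce a forest, then $\Phi_c(G)<5$.
\end{proposition}

\begin{proof}
Jafari~\cite[Theorem~20]{Jaf} proved that $\Phi_c(G)\le2+2/(\tau-1)$. Here $\tau$ is the minimum of $e/(p-1)$ over all partitions of $V(G)$ into $p\ge2$ parts, and $e$ is the number of edges between different parts. We show that $\tau>\frac53$. Since $G$ is $3$-edge-connected, $e\ge\frac32p$, which is enough for $p\le3$. For $p\ge4$, each part with fewer than five edges leaving it is a cubic vertex or a pair of adjacent cubic vertices. Let there be $s$ such parts. At most $s$ edges join them to one another, so $e\ge2s$. Also $2e\ge3s+5(p-s)$. Adding the two inequalities gives $3e\ge5p$.
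\end{proof}

It would be interesting to determine the limit, as $g\to\infty$, of the supremum of $\Phi_c$ over all snarks of girth at least $g$. Theorem~\ref{thm:main} shows that this limit is larger than $4$.

\item We have no reason to believe that the constants $\frac1{20}$ and $\frac1{26}$ are best possible. Since $\Phi_c(J_7)=4+\frac13$~\cite{LS08}, we propose the following.

\begin{conjecture}
Every rational number in $(4,4+\frac13]$ is the circular flow number of a cyclically $6$-edge-connected snark.
\end{conjecture}

\item The snarks of Theorem~\ref{thm:main} are very large, and they give no information on the least order of a snark with a given circular flow number. In particular, the conjecture of~\cite{GMM19} that $\Phi_c(G)\ge4+\frac1k$ for every bridgeless cubic graph $G$ of order at most $8k+8$ without a $3$-edge-coloring is not decided here. For computations it would also be useful to know the smallest graphs that have the extension property of Lemma~\ref{lem:extension}, already for $d=4$ and $d=5$.
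\end{itemize}

\end{document}
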